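\documentclass[leqno,12pt]{amsart}
\usepackage{amssymb,mathrsfs}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\XXX}{\mathscr{X}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\Sys}{\mathsf{S}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\HH}{\Hom^{\bullet}}

\begin{document}
\title{Phantom categories on wide toric stacks}
\author{Claude}
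\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every proper toric Deligne--Mumford stack of dimension at least
four contains a phantom category as soon as one cone of its stacky fan has
lattice width larger than an absolute constant. This applies to every weighted
projective stack of dimension $d\ge4$ whose weights avoid finitely many
hyperplanes. It follows from an embedding theorem: the derived category of any
triangular algebra of global dimension at most two, defined over $\QQ$, is an
admissible subcategory of the derived category of every sufficiently wide toric
stack of dimension at least four.
\end{abstract}

\maketitle

\section{Introduction and main results}

By a theorem of Iwanari \cite{I}, the 2-category of toric stacks is equivalent
to the category of stacky fans. He suggested using this equivalence to study
invariants of toric stacks, and he pointed to derived categories in particular.
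Here the basic result is Kawamata's theorem \cite{Kaw} that a projective toric
stack has a full exceptional collection. One may then ask whether all the
semiorthogonal components of its derived category are equally simple. We show
that this fails for almost all toric stacks of dimension at least four, even in
Picard rank one.

A {\it phantom} is a nonzero admissible subcategory whose Grothendieck group is
zero. It contains no exceptional object. Let $(\Sigma,\Sigma^0)$ be a complete
stacky fan in a lattice $N$ of rank $d$, and let $M$ be the dual lattice. For a
$d$-dimensional cone $\sigma\in\Sigma$, let $b_1,\dots,b_d$ be the generators of
the free monoid $\sigma\cap\Sigma^0$, and put
\[
w(\sigma)=\min_{0\ne m\in M}\ \max_{1\le i\le d}|\langle m,b_i\rangle| .
\]
The {\it width} of $(\Sigma,\Sigma^0)$ is the largest of the numbers $w(\sigma)$.

Our main result is the following.

\begin{Theorem}\label{main}
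There is an integer $n_0$ with the following property. If $(\Sigma,\Sigma^0)$ is
a complete stacky fan of rank $d\ge4$ and of width greater than $n_0$, then the
derived category of the complex toric stack $\XXX_{(\Sigma,\Sigma^0)}$ contains
a phantom. The integer $n_0$ does not depend on $d$.
\end{Theorem}

\begin{Corollary}\label{cor}
Let $d\ge4$. Each of the following complex stacks has a phantom in its derived
category.
\begin{enumerate}
\item A proper toric stack of dimension $d$ whose levels exceed $n_0$ on the
rays of one maximal cone.
\item The weighted projective stack $\PP(w_0,\dots,w_d)$, for all weights with
greatest common divisor one outside a finite union of hyperplanes in
$\QQ^{d+1}$.
\item The weighted projective stack $\PP(1,u,u^2,\dots,u^d)$, for every $u>n_0$.
\end{enumerate}
\end{Corollary}

The phantom in question is the one discovered by Krah \cite{Kr} on a blow-up of
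the plane in ten points. To move it to a toric stack we solve two problems. Let
$[n]$ denote the chain $1<\dots<n$.
\begin{enumerate}
\renewcommand{\labelenumi}{(\roman{enumi})}
\item Find the derived category of a given algebra inside that of the
representations of the grid $[n]^4$.
\item Find the derived category of the grid inside that of a toric stack.
\end{enumerate}

Let $k$ be a field of characteristic zero. By a {\it triangular algebra defined
over $\QQ$} we mean $k\otimes_{\QQ}(\QQ\Gamma/I)$, where $\Gamma$ is a finite
quiver without oriented cycles and $I$ is an admissible ideal. Our answer to the
first problem is:

\begin{Theorem}\label{grid}
Let $A$ be a triangular algebra defined over $\QQ$, of global dimension at most
two. For some $n$ there is a fully faithful exact functor $D(A)\to D([n]^4)$.
\end{Theorem}

There are two difficulties. The relations of $A$ have arbitrary rational
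coefficients, whereas the only relations in a grid are commutative squares. We
remove the coefficients by writing each sum of maps as a composite through a
direct sum. This replaces $A$ by a poset $Q$ with three layers. But such a poset
need not be a subposet of a grid of any fixed dimension. So we represent the
three layers of $Q$ by three families of parallel squares in a cube, and we
record which pairs are incomparable by removing small pieces from the boundaries
of the squares. The fourth coordinate kills the morphisms which go in the wrong
direction.

The second problem is local at a torus-fixed point. Combined with
Theorem~\ref{grid}, its solution gives:

\begin{Theorem}\label{embed}
Let $A$ and $n$ be as in Theorem~\ref{grid}. For every complete stacky fan
$(\Sigma,\Sigma^0)$ of rank at least four and of width greater than $n$, the
category $D(A)$ is equivalent to an admissible subcategory of
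$D(\XXX_{(\Sigma,\Sigma^0)})$.
\end{Theorem}

Let us state plainly where these results stop. We do not classify admissible
subcategories of toric stacks, and we do not construct a new phantom. We have
not been able to treat dimension three. A smooth toric variety has width one, so
nothing is proved about projective spaces. We have not computed $n_0$.

\smallskip

Section 2 collects the standard facts which we use. Section 3 contains the proof
of Theorem~\ref{grid}. In Section 4 we pass to toric stacks and prove the
remaining statements. Section 5 discusses earlier work.

\smallskip

{\bf Notations And Conventions}

\begin{enumerate}
\item Categories and functors are $k$-linear. We take $k=\CC$ in
Theorem~\ref{main} and Corollary~\ref{cor}. An {\it embedding} of triangulated
categories is a fully faithful exact functor.

\item For $A$ as above, $\Rep(A)$ is the category of finite-dimensional
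representations of $\Gamma$ which satisfy $I$. For a finite poset $Q$, $\Rep(Q)$
is the category of covariant functors from $Q$ to finite-dimensional vector
spaces. Their bounded derived categories are $D(A)$ and $D(Q)$. For a stack
$\XXX$, $D(\XXX)$ is the bounded derived category of coherent sheaves.

\item We write $\HH(E,F)=\bigoplus_j\Hom(E,F[j])[-j]$. The equation
$\HH(E,F)=k$ means that this space is one-dimensional and lies in degree zero.
Two objects are {\it orthogonal} if $\HH$ vanishes in both directions.

\item For stacky fans, free-nets and levels we follow \cite[Section 2]{I}.
\end{enumerate}

\section{Preliminaries}

\subsection{Embeddings}
Let $\TT$ be the bounded derived category of an abelian category. We use the
following form of tilting theory (\cite{R}, \cite{Ke}; the category $\TT$ is
idempotent complete by \cite{BS}).

\begin{Lemma}\label{tilt}
Let $A$ be a triangular algebra and $P$ a projective generator of $\Rep(A)$.
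Suppose that $T\in\TT$ satisfies $\Hom(T,T[j])=0$ for $j\ne0$ and
$\End(T)\cong\End(P)$. Then $D(A)$ is equivalent to the thick subcategory of
$\TT$ generated by $T$.
\end{Lemma}

The indecomposable projectives form a full exceptional collection in $D(A)$.
Hence, if all the spaces $\HH$ in $\TT$ are finite-dimensional, the image of any
embedding $D(A)\to\TT$ is admissible \cite{Bo}. This applies to $\TT=D(\XXX)$ for
a proper toric stack $\XXX$.

\begin{Definition}
Let $Q$ be a finite poset. A {\it $Q$-family} in $\TT$ consists of objects $E_q$
for $q\in Q$ and morphisms $e_{qq'}:E_q\to E_{q'}$ for $q\le q'$, such that
\[
\HH(E_q,E_{q'})=
\begin{cases}k\cdot e_{qq'}\ne0&\text{if }q\le q',\\0&\text{otherwise,}\end{cases}
\qquad e_{q'q''}e_{qq'}=e_{qq''}.
\]
\end{Definition}

The indecomposable projectives of $\Rep(Q^{\rm op})$ form a $Q$-family. So by
Lemma~\ref{tilt} a $Q$-family in $\TT$ gives an embedding $D(Q^{\rm op})\to\TT$.

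The external tensor product $D(Q)\times D(Q')\to D(Q\times Q')$ satisfies the
K\"unneth formula
\[
\HH(E\boxtimes E',F\boxtimes F')=\HH(E,F)\otimes\HH(E',F').
\]
Thus the product of an $R$-family and an $R'$-family is an $(R\times R')$-family.

\subsection{Euler forms}
Put $\chi(V,V')=\sum_j(-1)^j\dim\Ext^j(V,V')$. For $X,X'\in\Rep(Q)$, the
normalized bar resolution shows that $\Ext^\bullet(X,X')$ is the cohomology of a
complex whose term of degree $j$ is
\begin{equation}\label{bar}
\bigoplus_{q_0<\dots<q_j}\Hom(X_{q_0},X'_{q_j}).
\end{equation}

Let $A=k\otimes(\QQ\Gamma/I)$ be triangular. Choose a minimal set $R$ of
generators of $I$, each of which is a combination $\rho$ of paths with a common
source $s\rho$ and a common target $t\rho$. The number of elements of $R$ with a
given source and target is the dimension of $\Ext^2$ between the corresponding
simple representations \cite{Bg}. Hence, if $A$ has global dimension at most two,
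\begin{equation}\label{euler}
\chi(V,V')=\sum_{\text{vertices }v}d_vd'_v-\sum_{\text{arrows }\alpha}d_{s\alpha}d'_{t\alpha}
+\sum_{\rho\in R}d_{s\rho}d'_{t\rho},
\end{equation}
where $d_v=\dim V_v$ and $d'_v=\dim V'_v$.

\subsection{Charts of toric stacks}\label{chart}
Let $\sigma$ be a $d$-dimensional cone of a stacky fan of rank $d$, and let
$b_1,\dots,b_d$ be as in Section 1. Regard $M$ as a sublattice of $\ZZ^d$ by
$m\mapsto(\langle m,b_i\rangle)_i$. Let $G$ be the Cartier dual of $\ZZ^d/M$. It
acts on the $\ZZ^d$-graded ring $S=k[x_1,\dots,x_d]$, and the open substack
corresponding to $\sigma$ is $[\Spec S/G]$ (\cite[Section 2.3 and Lemma 3.3]{I}).

\subsection{Krah's phantom}
Let $Y$ be the blow-up of $\PP^2_{\CC}$ in ten distinct points. Let $H$ be the
pull-back of a line and $E_1,\dots,E_{10}$ the exceptional curves. Put
\[
D_i=-6H+2\sum_jE_j-E_i,\qquad F=-19H+6\sum_jE_j .
\]

\begin{Theorem}[{\cite[Theorem 1.1]{Kr}}]\label{krah}
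If the ten points are general, then
\begin{equation}\label{exotic}
\OO,\ \OO(D_1),\dots,\OO(D_{10}),\ \OO(F),\ \OO(2F)
\end{equation}
is an exceptional collection which is not full.
\end{Theorem}

Since $K_0(Y)\cong\ZZ^{13}$, the orthogonal complement of this collection is a
phantom.

\section{The proof of Theorem~\ref{grid}}

We say that a finite poset $Q$ has {\it three layers} if
$Q=Q_1\sqcup Q_2\sqcup Q_3$, where $q<q'$, $q\in Q_i$ and $q'\in Q_j$ imply
$i<j$. We first embed $D(A)$ in the derived category of such a poset, and then
embed the latter in that of a grid.

\begin{Proposition}\label{toposet}
Let $A$ be as in Theorem~\ref{grid}. There are a poset $Q$ with three layers and
an embedding $D(A)\to D(Q)$.
\end{Proposition}

For the proof we need an auxiliary notion.

\begin{Definition}
A {\it system} $\Sys$ consists of the following data:
\begin{enumerate}
\item a finite quiver without loops (longer oriented cycles are allowed);
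\item a finite family $R$ of relations, each an integral combination of paths
with a common source and target (trivial paths are allowed);
\item finitely many {\it conditions}, each consisting of a vertex $x$ and a list
of arrows $\alpha_1,\dots,\alpha_r$ ending at $x$, where $r\ge0$.
\end{enumerate}
A representation of $\Sys$ is a finite-dimensional representation $V$ of the
quiver which satisfies the relations, and for which the map
$(\alpha_1,\dots,\alpha_r):\bigoplus_jV_{s\alpha_j}\to V_x$ is bijective for each
condition. Let $\chi_{\Sys}(V,V')$ be the right-hand side of \eqref{euler}.

A system $\Sys'$ is an {\it enlargement} of $\Sys$ if its quiver contains that of
$\Sys$, and restriction is an equivalence $\Rep(\Sys')\to\Rep(\Sys)$ which
carries $\chi_{\Sys'}$ to $\chi_{\Sys}$.
\end{Definition}

\begin{Lemma}\label{triangles}
Every system has an enlargement in which each relation has the form
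$\beta\alpha=\gamma$, for arrows $\alpha:u\to v$, $\beta:v\to w$ and
$\gamma:u\to w$ with $u,v,w$ distinct.
\end{Lemma}

\begin{proof}
(Step 1) Adjoin a vertex $o$, arrows $v\to o$ and $o\to v$ for each old vertex
$v$, and the condition given by the empty list at $o$. This condition says that
$V_o=0$, so we have an enlargement. For old vertices $v,w$, the zero map from $v$
to $w$ is now given by the path $z_{vw}$ through $o$.

(Step 2) Write each relation as an equality between two sums of paths, with
repetitions allowed. Replace an empty sum by $z_{vw}$. For a sum $p_1+\dots+p_r$
of paths from $v$ to $w$ with $r\ge1$, adjoin a vertex $x$ and arrows
\[
i_1,\dots,i_r,\ \delta:v\to x,\qquad \pi_1,\dots,\pi_r:x\to v,\qquad \mu:x\to w .
\]
Impose the condition $(x;i_1,\dots,i_r)$ and the relations
\[
\pi_ji_j=1_v,\qquad \pi_ji_l=z_{vv}\ \ (j\ne l),\qquad \pi_j\delta=1_v,\qquad \mu i_j=p_j .
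\]
The condition identifies $V_x$ with $V_v^{\oplus r}$. The relations then say that
the $\pi_j$ are the projections, $\delta$ is the diagonal, and
$\mu=(p_1,\dots,p_r)$. So restriction is an equivalence. Since $d_x=rd_v$, the
form $\chi_{\Sys}$ changes by
\[
r^2d_vd'_v-\bigl((2r^2+r)d_vd'_v+rd_vd'_w\bigr)+\bigl((r^2+r)d_vd'_v+rd_vd'_w\bigr)=0 .
\]
In every representation $\mu\delta=p_1+\dots+p_r$, so we may replace this sum by
the path $\mu\delta$ in the original relation. After doing this for all the sums,
each relation is an equality of two paths, the first of which is nontrivial.

(Step 3) Consider a relation $\alpha_r\cdots\alpha_1=\alpha'_s\cdots\alpha'_1$
with source $v$, where $r\ge1$ and $s\ge0$. Adjoin a vertex $v^*$, an arrow
$\iota:v^*\to v$, and the condition $(v;\iota)$. Put $\gamma_0=\gamma'_0=\iota$.
Adjoin arrows $\gamma_j$ $(1\le j<r)$ and $\gamma'_j$ $(1\le j\le s)$ starting at
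$v^*$, with the relations
\[
\alpha_j\gamma_{j-1}=\gamma_j,\qquad \alpha'_j\gamma'_{j-1}=\gamma'_j .
\]
Replace the given relation by $\alpha_r\gamma_{r-1}=\gamma'_s$. Restriction is
again an equivalence. In $\chi_{\Sys}$ the term of $v^*$ cancels that of $\iota$,
and the term of each further arrow cancels that of the relation which defines it.
The term of the replaced relation is unchanged. Each of the new relations
involves $v^*$ and the two ends of an old arrow, and these are three distinct
vertices. We do this for each relation left by Step 2.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{toposet}]
Choose a minimal set of relations for $A$ and clear denominators. This is a
system without conditions. Let $\Sys$ be an enlargement as in
Lemma~\ref{triangles}. Then $\Rep(\Sys)\simeq\Rep(A)$, and $\chi_{\Sys}$ is the
Euler form of $A$ by \eqref{euler}.

Let $Q_1,Q_2,Q_3$ be the sets of vertices, arrows and relations of $\Sys$. Order
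their disjoint union $Q$ as follows: an arrow lies above its two ends, and a
relation $\beta\alpha=\gamma$ lies above $\alpha,\beta,\gamma$ and their ends.
Write $t(q)$ for the target of $q$, with $t(v)=v$ for a vertex.

For $V\in\Rep(\Sys)$ define $\Phi V\in\Rep(Q)$ by $(\Phi V)_q=V_{t(q)}$. For
$q<q'$ the structure map is the identity if $t(q)=t(q')$. Otherwise it is given
by the unique arrow $\le q'$ which goes from $t(q)$ to $t(q')$. The relations of
$\Sys$ say that $\Phi V$ is a functor on $Q$. Clearly $\Phi$ is fully faithful.

Suppose that $X\in\Rep(Q)$, and that $X_{qq'}:X_q\to X_{q'}$ is bijective
whenever $q<q'$ and $t(q)=t(q')$. Put $V_v=X_v$, and
$V_\alpha=X_{v\alpha}^{-1}X_{u\alpha}$ for $\alpha:u\to v$. For a relation
$\rho=(\beta\alpha=\gamma)$ on the vertices $u,v,w$ we have
\[
X_{w\rho}V_\beta V_\alpha=X_{v\rho}V_\alpha=X_{u\rho}=X_{w\rho}V_\gamma .
\]
So $V$ satisfies the relations. If it also satisfies the conditions, the maps
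$X_{t(q)q}$ give an isomorphism $\Phi V\cong X$. Thus the essential image of
$\Phi$ is defined by the bijectivity of finitely many natural maps. By the five
lemma it is closed under extensions.

Let $P\in\Rep(\Sys)$ correspond to a projective generator of $\Rep(A)$, and put
$T=\Phi P$. Then $\End(T)=\End(P)$. An extension of $T$ by $T$ comes from a
sequence in $\Rep(A)$ which is exact at every vertex. It therefore splits, and
$\Ext^1(T,T)=0$. By \eqref{bar}, $\Ext^j(T,T)=0$ for $j\ge3$.

To find $\Ext^2(T,T)$ we compute $\chi(\Phi V,\Phi V')$ from \eqref{bar},
grouping the chains by their largest element. A vertex $v$ contributes $d_vd'_v$.
An arrow $u\to v$ contributes
\[
\bigl(d_v-(d_u+d_v)\bigr)d'_v=-d_ud'_v .
\]
A relation on the vertices $u,v,w$ contributes
\[
\bigl(d_w-(d_v+2d_w)-(d_u+d_v+d_w)+2(d_u+d_v+d_w)\bigr)d'_w=d_ud'_w .
\]
Hence $\chi(\Phi V,\Phi V')=\chi_{\Sys}(V,V')$. In particular
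$\chi(T,T)=\dim\End(P)$, and so $\Ext^2(T,T)=0$. Now apply Lemma~\ref{tilt}.
\end{proof}

\begin{Proposition}\label{togrid}
Let $Q$ be a poset with three layers, and let $n=6|Q|+5$. Then $D([n]^4)$
contains a $Q$-family.
\end{Proposition}

We first fix some objects in one variable. Put $\ell=3|Q|+2$. Let $Z$ be the face
poset of the interval $[0,\ell]$ subdivided at the integers, in which each edge
lies above its two vertices. It has $n$ elements. Label the elements of $Q$ by
the vertices $3,6,\dots,3|Q|$, in any order, and identify each element with its
label. The symbol $<$ between elements of $Q$ will always refer to the order
of $Q$.

If an interval $J\subset[0,\ell]$ is a union of vertices and open edges, let
$k_J\in\Rep(Z)$ be $k$ on the cells of $J$, with identity maps, and zero
elsewhere. For a vertex $t$ and for $q\in Q$ put
\[
C=k_{[0,\ell]},\qquad O=k_{(0,\ell)},\qquad \delta_t=k_{\{t\}},\qquad I_q=k_{[q-1,q+1]} .
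\]
The intervals $[q-1,q+1]$ are pairwise disjoint and lie in $(0,\ell)$. There are
restriction maps $C\to\delta_t$, $C\to I_q$ and $O\to I_q$.

\begin{Lemma}\label{interval}
The objects $C,O,\delta_t,I_q$ of $D(Z)$ are exceptional, and the following hold.
\begin{enumerate}
\item The $\delta_t$ are pairwise orthogonal, and so are the $I_q$.
\item $\HH(C,\delta_t)=\HH(C,I_q)=\HH(O,I_q)=k$, spanned by the restriction maps.
\item $\HH(\delta_0,C)=0$, and $\HH(\delta_q,I_{q'})=0$ for $q\ne q'$ in $Q$.
\item For $q\in Q$ we have
$\HH(\delta_q,C[1])=\HH(\delta_q,O[1])=\HH(\delta_q,I_q[1])=k$. The restriction
maps to $I_q$ induce isomorphisms between these spaces.
\item $\HH(C,O[1])=k$. For $t\in Q\cup\{0\}$ the map $C\to\delta_t$ induces an
isomorphism $\HH(\delta_t,O[1])\to\HH(C,O[1])$.
\end{enumerate}
\end{Lemma}

\begin{proof}
The poset $Z$ is a quiver of type $A$, and the $k_J$ are indecomposable
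representations of it. So they are exceptional.

By \eqref{bar}, $\HH(X,X')$ is computed by
\[
\bigoplus_{z\in Z}\Hom(X_z,X'_z)\longrightarrow\bigoplus_{v<e}\Hom(X_v,X'_e).
\]
If $X'=k_J$ with $J$ closed, this complex depends only on the restriction of $X$
to $J$. This gives (1) and (2). If $X=\delta_t$, the complex is
$X'_t\to\bigoplus_{e>t}X'_e$. This gives (3), (4), and $\HH(\delta_0,O[1])=k$.

If $X=C$, the complex is quasi-isomorphic to the cellular cochain complex
$\bigoplus_vX'_v\to\bigoplus_eX'_e$. Hence $\HH(C,O[1])=k$, and $\HH(C,k_J)=0$ for
a half-open interval $J$. Apply $\HH(C,-)$ to the exact sequences
\[
0\to O\to k_{[0,\ell)}\to\delta_0\to0,\qquad
0\to O\to k_{(0,q]}\oplus k_{[q,\ell)}\to\delta_q\to0 .
\]
We see that the composite of $C\to\delta_t$ with the connecting morphism
$\delta_t\to O[1]$ is nonzero. This proves (5).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{togrid}]
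The letters $a,b,c$ denote elements of $Q_1,Q_2,Q_3$ respectively. In the first
three steps we work in $D(Z^3)$. All spaces of morphisms between external
products are computed by the K\"unneth formula and Lemma~\ref{interval}.

(Step 1) Define exceptional objects
\[
B_a=\delta_a\boxtimes C\boxtimes C,\qquad
B_b=C[1]\boxtimes\delta_b\boxtimes C,\qquad
B_c=C[1]\boxtimes O[1]\boxtimes\delta_c .
\]
Let $r_t:C\to\delta_t$ be the restriction. Choose nonzero morphisms
$\xi_a:\delta_a\to C[1]$ and $\omega:C\to O[1]$. By Lemma~\ref{interval}(5) there
is a unique $\eta_b:\delta_b\to O[1]$ with $\eta_br_b=\omega$. The spaces
$\HH(B_a,B_b)$, $\HH(B_b,B_c)$ and $\HH(B_a,B_c)$ are all equal to $k$. They are
spanned by
\[
\beta_{ab}=\xi_a\boxtimes r_b\boxtimes1,\qquad
\beta_{bc}=1\boxtimes\eta_b\boxtimes r_c,\qquad
\beta_{ac}=\xi_a\boxtimes\omega\boxtimes r_c ,
\]
and $\beta_{bc}\beta_{ab}=\beta_{ac}$.

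(Step 2) For each incomparable pair from two different layers we introduce an
object, which we call a {\it notch} of one member of the pair:
\[
\begin{array}{lll}
U_{ac}=\delta_a\boxtimes\delta_0\boxtimes\delta_c & (a\not<c), & \text{a notch of }a;\\[1mm]
U_{ab}=I_a[1]\boxtimes\delta_b\boxtimes\delta_0 & (a\not<b), & \text{a notch of }b;\\[1mm]
U_{bc}=\delta_0[1]\boxtimes I_b[1]\boxtimes\delta_c & (b\not<c), & \text{a notch of }c.
\end{array}
\]
The notches of a fixed $q\in Q$ are exceptional and pairwise orthogonal. If $U$
is one of them, then $\HH(B_q,U)=k$, spanned by a restriction map. Also
$\HH(U,B_q)=0$, because one of its factors is a shift of $\HH(\delta_0,C)$.
Define $F_q$ by the triangle
\[
F_q\xrightarrow{\ p_q\ }B_q\longrightarrow\bigoplus_{U\text{ a notch of }q}U .
\]
Then $\HH(F_q,U)=0$ for each notch $U$ of $q$. Therefore
\[
\HH(F_q,F_q)\cong\HH(F_q,B_q)\cong\HH(B_q,B_q)=k .
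\]
If $q\in Q_i$, then $B_q$ and all the notches of $q$ have $\delta_q$ as their
$i$-th factor. So $F_q$ and $F_{q'}$ are orthogonal for distinct $q,q'$ in the
same layer.

(Step 3) Let $q\in Q_i$ and $q'\in Q_j$ with $i<j$. We compute
$\HH(F_q,F_{q'})$.

{\it The pair $(a,b)$.} The notches of $a$ have second factor $\delta_0$, while
$B_b$ and the notches of $b$ have second factor $\delta_b$. So
$\HH(F_a,F_b)\cong\HH(B_a,F_b)$. The first factor shows that
$\HH(B_a,U_{a'b})=0$ for $a'\ne a$. If $a\not<b$, the map
$\HH(B_a,B_b)\to\HH(B_a,U_{ab})$ is bijective by Lemma~\ref{interval}(2) and (4).

{\it The pair $(b,c)$.} The notches of $b$ have third factor $\delta_0$, while
$B_c$ and the notches of $c$ have third factor $\delta_c$. So
$\HH(F_b,F_c)\cong\HH(B_b,F_c)$. The second factor shows that
$\HH(B_b,U_{b'c})=0$ for $b'\ne b$. If $b\not<c$, the map
$\HH(B_b,B_c)\to\HH(B_b,U_{bc})$ is bijective, again by (2) and (4).

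{\it The pair $(a,c)$.} The notches of $c$ have first factor $\delta_0[1]$, while
$B_a$ and the notches of $a$ have first factor $\delta_a$. So
$\HH(F_a,F_c)\cong\HH(F_a,B_c)$. The third factor shows that
$\HH(U_{ac'},B_c)=0$ for $c'\ne c$. If $a\not<c$, the map
$\HH(U_{ac},B_c)\to\HH(B_a,B_c)$ is bijective by Lemma~\ref{interval}(2) and (5).

In all three cases, $\HH(F_q,F_{q'})=0$ if $q\not<q'$. If $q<q'$, no notch
contributes, and both maps in
\[
\HH(F_q,F_{q'})\longrightarrow\HH(F_q,B_{q'})\longleftarrow\HH(B_q,B_{q'})
\]
are bijective. So $\HH(F_q,F_{q'})=k$, spanned by the unique $f_{qq'}$ with
$p_{q'}f_{qq'}=\beta_{qq'}p_q$. If $a<b<c$, then
\[
p_cf_{bc}f_{ab}=\beta_{bc}\beta_{ab}p_a=\beta_{ac}p_a ,
\]
and therefore $f_{bc}f_{ab}=f_{ac}$.

(Step 4) There may still be morphisms from a later layer to an earlier one. Let
$L_1,L_2,L_3$ be the $[3]$-family of projectives in $D([3])$. For $q\in Q_i$ put
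\[
F'_q=F_q\boxtimes L_i\in D(Z^3\times[3]).
\]
The space $\HH(L_i,L_j)$ is $k$ for $i\le j$ and zero for $i>j$. So by Steps 2
and 3 the objects $F'_q$ form a $Q$-family.

The derived category of a quiver of type $A_n$ does not depend on its orientation
\cite{H}. Hence $D([n])\simeq D(Z)$, and $D([n])$ contains a $Z^{\rm op}$-family.
It also contains a $[3]^{\rm op}$-family, since $n\ge3$. Taking external
products, we obtain a $(Z^3\times[3])^{\rm op}$-family in $D([n]^4)$. This gives
an embedding $D(Z^3\times[3])\to D([n]^4)$, and the images of the $F'_q$ form the
required family.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{grid}]
Let $Q$ be as in Proposition~\ref{toposet}. The poset $Q^{\rm op}$ also has three
layers. Applying Proposition~\ref{togrid} to it, we get embeddings
$D(A)\to D(Q)\to D([n]^4)$.
\end{proof}

\section{Phantoms on toric stacks}

\begin{Proposition}\label{tostack}
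If $(\Sigma,\Sigma^0)$ is a complete stacky fan of rank $d$ and of width greater
than $n$, there is an embedding $D([n]^d)\to D(\XXX_{(\Sigma,\Sigma^0)})$.
\end{Proposition}

\begin{proof}
Choose $\sigma$ with $w(\sigma)>n$, and use the notation of Section~\ref{chart}.
For $a\in[n]^d$ let $P_a$ be the submodule of $S/(x_1^{n+1},\dots,x_d^{n+1})$
generated by $x^a$. It is $\ZZ^d$-graded, so it defines a sheaf on $[\Spec S/G]$
supported at the origin. The origin is closed in $\XXX=\XXX_{(\Sigma,\Sigma^0)}$.
We may therefore regard $P_a$ as a coherent sheaf on $\XXX$ and compute $\Ext$
groups on the chart. Taking $G$-invariants gives
\[
\Ext^j_{\XXX}(P_a,P_b)=\bigoplus_{m\in M}\Ext^j_S(P_a,P_b)_m .
\]

The Koszul resolution of $P_a$ has one generator for each subset
$J\subset\{1,\dots,d\}$. This generator has homological degree $|J|$ and
multidegree $a^J$, where $a^J_i=n+1$ for $i\in J$ and $a^J_i=a_i$ otherwise. So
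the summand of degree $m$ is the cohomology of a complex with terms
$(P_b)_{a^J+m}$.

If such a term is nonzero, then $a^J+m\in[n]^d$, and so $|m_i|\le n$ for all $i$.
Since $w(\sigma)>n$, this forces $m=0$, and then $J=\emptyset$. Hence
$\HH_{\XXX}(P_a,P_b)=(P_b)_a$. This space is spanned by the inclusion
$P_a\subset P_b$ if $a\ge b$, and it is zero otherwise. Thus the $P_a$ form an
$([n]^d)^{\rm op}$-family.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{embed}]
For $d\ge4$ the poset $[n]^4$ is a full subposet of $[n]^d$. So a subfamily of
the $P_a$ gives an embedding $D([n]^4)\to D(\XXX_{(\Sigma,\Sigma^0)})$. Compose
it with the embedding of Theorem~\ref{grid}. The image is admissible by
Section 2.1.
\end{proof}

From now on $k=\CC$. In order to apply Theorem~\ref{embed}, we need Krah's
phantom over an algebra which is defined over $\QQ$ and has global dimension at
most two.

\begin{Lemma}\label{rational}
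The ten points in Theorem~\ref{krah} may be taken in $\PP^2(\QQ)$.
\end{Lemma}

\begin{proof}
Let $W\subset(\PP^2_{\CC})^{10}$ be the set of tuples of distinct points for
which \eqref{exotic} is exceptional. It is open by semicontinuity, and nonempty
by Theorem~\ref{krah}. So it contains a tuple of rational points. It is enough to
show that \eqref{exotic} is not full at any point of $W$.

Let $f:\mathcal{Y}\to W$ be the family of blow-ups, and let
$\mathcal{L}_1,\dots,\mathcal{L}_{13}$ be the line bundles on $\mathcal{Y}$ given
by \eqref{exotic}. For a perfect complex $\mathcal{G}$ put
\[
\lambda_i\mathcal{G}=\mathrm{Cone}\bigl(\mathcal{L}_i\otimes
f^*Rf_*(\mathcal{L}_i^{-1}\otimes\mathcal{G})\to\mathcal{G}\bigr).
\]
Take for $\mathcal{G}$ the sum of the line bundles \eqref{standard} below, which
generates the derived category of every fiber. Put
$\mathcal{G}'=\lambda_1\cdots\lambda_{13}\mathcal{G}$. By base change, the
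derived restriction of $\mathcal{G}'$ to a fiber is the projection of this
generator to the right orthogonal of \eqref{exotic}. So the collection is full
exactly over the complement of $f(\mathrm{Supp}\,\mathcal{G}')$. This complement
is open, since $f$ is proper. By Theorem~\ref{krah} it is empty.
\end{proof}

\begin{Proposition}\label{algebra}
There is a triangular algebra $A$, defined over $\QQ$ and of global dimension at
most two, such that $D(A)$ contains a phantom.
\end{Proposition}

\begin{proof}
Let $Y$ be the blow-up in ten points chosen as in Lemma~\ref{rational}. The
sequence
\begin{equation}\label{standard}
\OO,\ \OO(E_1),\dots,\OO(E_{10}),\ \OO(H),\ \OO(2H)
\end{equation}
is a full exceptional collection, by the blow-up formula \cite{O1} and the exact
sequences $0\to\OO\to\OO(E_i)\to\OO_{E_i}(-1)\to0$. The $\OO(E_i)$ are pairwise
orthogonal. The collection is strong, because $E_i$, $H$, $2H$, $H-E_i$ and
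$2H-E_i$ have no higher cohomology.

Let $T$ be the sum of its last twelve members. Then $T$ generates
${}^{\perp}\OO=\{K:\HH(K,\OO)=0\}$. By Lemma~\ref{tilt},
${}^{\perp}\OO\simeq D(A)$ for the triangular algebra $A$ determined by
$\End(T)$. It is defined over $\QQ$, because $Y$ and these line bundles are. Its
quiver has no path of length three, so its global dimension is at most two.

Finally, $\OO$ is also a member of \eqref{exotic}. So the left orthogonal of
\eqref{exotic} is a phantom contained in ${}^{\perp}\OO$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $n_0$ be the integer which Theorem~\ref{grid} gives for the algebra of
Proposition~\ref{algebra}. Apply Theorem~\ref{embed}, and note that an admissible
subcategory of an admissible subcategory is admissible.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
(1) For $m\ne0$ some $\langle m,b_i\rangle$ is nonzero, and it is divisible by
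the level on the $i$-th ray. So the width exceeds $n_0$.

(2) We may assume that $w_0$ is the largest weight. The chart $x_0\ne0$ is
$[\mathbb{A}^d/\mu_{w_0}]$, and
\[
M=\Bigl\{m\in\ZZ^d:\ \sum_{i=1}^dm_iw_i\equiv0\pmod{w_0}\Bigr\}.
\]
If the width is at most $n_0$, then $\sum_{i=1}^dm_iw_i=m_0w_0$ for some integers
$m_i$, not all zero, with $|m_i|\le n_0$ for $i\ge1$. Then $|m_0|\le dn_0$. These
equations define finitely many hyperplanes.

(3) Use the chart of the coordinate of weight $u^d$. Suppose that
$\sum_{i=1}^dm_iu^{i-1}\equiv0\pmod{u^d}$ and $|m_i|<u$ for all $i$. Reducing
modulo $u,u^2,\dots,u^d$ in turn gives $m=0$. So the width is at least $u$.
\end{proof}

\begin{Remark}
Every object of the phantom in Theorem~\ref{main} is supported at a single
torus-fixed point. If the coarse moduli space is projective, the derived category
also has a full exceptional collection \cite{Kaw}. It then has one
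semiorthogonal decomposition into copies of $D(\Spec\CC)$, and another which has
no refinement of this form.
\end{Remark}

\section{Related works}

The first phantoms were found by Gorchinskiy--Orlov \cite{GO} and by
B\"ohning--Graf von Bothmer--Katzarkov--Sosna \cite{BBKS}. Krah \cite{Kr} showed
that a phantom can coexist with a full exceptional collection, and Kalck
\cite{Kal} observed that his example gives a finite-dimensional algebra with a
phantom. Proposition~\ref{algebra} adds to this observation only the control of
the field of definition and of the global dimension. In the opposite direction,
Pirozhkov \cite{P} proved that $\PP^2$ has no phantom.

\smallskip

{\it Relation to} \cite{O2}. Orlov embeds any proper enhanced category with a
full exceptional collection in the derived category of a smooth projective
variety. His variety is an iterated projective bundle built for the given
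category, and its dimension depends on that category. Theorem~\ref{embed} treats
fewer categories. In return, the dimension of the target can be taken to be four,
and the target can be any toric stack which is wide enough.

\smallskip

{\it Relation to} \cite{IU}, \cite{FLTZ} {\it and} \cite{FU}. Exceptional objects
supported at stacky points are familiar from \cite{Kaw} and \cite{IU}, and
Proposition~\ref{tostack} is an instance of that construction. Reading them as
constructible sheaves on a cube is in the spirit of the coherent-constructible
correspondence \cite{FLTZ}, although we do not use that theorem. Futaki and Ueda
\cite{FU} identify $D([n]^4)$ with the derived Fukaya--Seidel category of
$x_1^{n+1}+\dots+x_4^{n+1}$, and with its category of maximally graded matrix
factorizations. By Theorem~\ref{grid} and Proposition~\ref{algebra}, these
categories also contain a phantom for $n\ge n_0$.

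\smallskip

{\it Notes.} The functor $\Phi$ of Proposition~\ref{toposet} is the pull-back
along the classical last vertex map of a barycentric subdivision. Subcategories
defined by the invertibility of maps come from the theory of universal
localizations and perpendicular categories; see \cite{GL}.

\end{document}
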